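\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\M}{\mathbf{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Short proofs for the $M_3[L]$ construction and $n$-modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999, G. Gr\"atzer and F. Wehrung proved that the balanced triples
of an $n$-modular lattice $L$ form a congruence-preserving extension
$M_3[L]$ of $L$. They also showed that the tensor product of two
modular lattices need not be a lattice, and that every finite
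distributive lattice is the congruence lattice of a finite planar
$3$-modular lattice.

We give simpler proofs of these results. The first follows from two
identities. The second follows from four systems of linear equations.
For the third, one comparison of coordinates replaces the case analysis
that established $3$-modularity.

Finally, we show by a direct construction that every finite
distributive lattice is the congruence lattice of a finite
\emph{$2$-modular} lattice.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A triple $\seq{x,y,z}$ in a lattice $L$ is \emph{balanced} when its
three pairwise meets coincide. The balanced triples, ordered
componentwise, form a poset $M_3[L]$. An extension $K$ of $L$ is
\emph{congruence-preserving} when restriction is a bijection from the
congruences of $K$ to those of $L$. E.~T. Schmidt \cite{S68,S74} showed
that $M_3[D]$ is such an extension of $D$ for a bounded distributive
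lattice $D$, and R.~W. Quackenbush \cite{Q85} showed that $M_3[L]$ is a
lattice for modular $L$.

G. Gr\"atzer and F. Wehrung \cite{GW} introduced the $n$-modular
lattices (see Definition~\ref{D:nmod}) and obtained three principal
results.
\begin{enumerate}
\item[(A)] For an $n$-modular lattice $L$, the poset $M_3[L]$ is a
lattice and a congruence-preserving extension of $L$
\cite[Theorems 1 and 4]{GW}.
\item[(B)] For a suitable planar lattice $L$, neither $M_3[L]$ nor
$M_3\otimes L$ is a lattice. For the subspace lattice $L$ of any
infinite dimensional vector space, $M_4\otimes L$ is not a lattice
\cite[Theorems 3 and 6, Corollary 6.4]{GW}.
\item[(C)] A class of finite lattices built on a grid, including those
of G. Gr\"atzer, H.~Lakser, and E.~T. Schmidt \cite{GLS}, consists of
$3$-modular lattices \cite[Theorem~7]{GW}.
\end{enumerate}
We regard (A) as the main theorem. Since \cite{GW} does not single one
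out, we prove all three. No result of \cite{GW} is used in the proofs of
our theorems.

In Section~\ref{S:Ext}, we prove (A). The proof in \cite{GW} moves
congruences back and forth between the three coordinate axes, first for
bounded lattices and then again without bounds. For the related Boolean
triples, see \cite{GWa} and \cite[Chapter~6]{Gbook}; for a much more
general theory, see \cite{GWb}. We use the same perspectivities as
\cite{GW}, but only to verify that a balanced triple and its three
coordinates are polynomial functions of each other. This describes all
congruences at once, for both standard embeddings of $L$, with or
without bounds. The isomorphism $\Id M_3[L]\cong M_3[\Id L]$ of
\cite{GW} also gets a proof of a few lines.

Sections~\ref{S:Var} and~\ref{S:Tensor} prove (B). One formula shows
both that $M_3[L]$ can fail to be a lattice and that the varieties of
$n$-modular lattices are distinct. For $M_4$, the argument in \cite{GW}
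rests on the description of a four-generated modular lattice by A. Day,
C. Herrmann, and R. Wille \cite{DHW}, a passage to dual spaces, an
induction on the join and meet tables, and a criterion from \cite{GWc}.
We write down four subspaces instead, and prove directly what we need
about tensor products.

The largest saving is in Section~\ref{S:Con}. The proof of (C) in
\cite{GW} takes several pages of nested cases and four figures; ours
takes two paragraphs and has weaker hypotheses. In the same section, we
answer \cite[Problem~4]{GW} in its version without planarity.
Section~\ref{S:Disc} lists what remains of this and a related problem.

\section{Two identities}\label{S:Ext}

Let $L$ be a lattice and let $k\geq 3$. For
$u=\seq{u_1,\dots,u_k}\in L^k$, put
\[
  m(u)=\bigvee_{i<j}(u_i\wedge u_j),\qquad
  u'=\seq{u_1\vee m(u),\dots,u_k\vee m(u)}.
\]
We call $u'$ the \emph{adjustment} of $u$, and we set $u^{(0)}=u$ and
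$u^{(n+1)}=(u^{(n)})'$. For triples,
\[
  \seq{x,y,z}'=\seq{x\vee(y\wedge z),\,y\vee(x\wedge z),\,
  z\vee(x\wedge y)},
\]
so this is the iteration studied in \cite{GW}. (Writing it with $m$ is
customary in the distributive case; see, for instance, \cite{MR}.)

A triple $u$ is balanced iff $u'=u$. Adjustment is isotone and
$u\leq u'$, so
\begin{equation}\label{E:least}
  \text{a balanced triple above $u$ lies above every $u^{(n)}$.}
\end{equation}

\begin{definition}[\cite{GW}]\label{D:nmod}
For $n>0$, a lattice $L$ is \emph{$n$-modular} if $u^{(n)}$ is balanced
for all $u\in L^3$. The variety of these lattices is denoted by $\M_n$.
\end{definition}

We shall need two known computations later on.

\begin{lemma}\label{L:easy}
Let $u=\seq{x,y,z}\in L^3$.
\begin{enumerate}
\item[(i)] If $L$ is modular, then $u'$ is balanced.
\item[(ii)] If two entries of $u$ are comparable, then $u^{(2)}$ is
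balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two applications of the modular law give
\[
 (x\vee(y\wedge z))\wedge(y\vee(x\wedge z))
 =(y\wedge z)\vee(x\wedge(y\vee(x\wedge z)))=m(u),
\]
and the same holds for the other two pairs.

(ii) If $x\leq y$, then $u'=\seq{x\vee(y\wedge z),\,y,\,x\vee z}$. The
first entry is below the other two, so
$u^{(2)}=\seq{y\wedge(x\vee z),\,y,\,x\vee z}$, which is balanced.
\end{proof}

\begin{theorem}\label{T:main}
Let $L$ be an $n$-modular lattice. Then $M_3[L]$ is a lattice, and it is
a congruence-preserving extension of $L$ under the embedding
$\delta(x)=\seq{x,x,x}$. If $L$ has a zero, the same is true under the
embedding $\varepsilon(x)=\seq{x,0,0}$. If $L$ is bounded and
nontrivial, then $M_3[L]$ has a spanning $M_3$.
\end{theorem}

\begin{proof}
Meets in $M_3[L]$ are componentwise. By \eqref{E:least}, joins exist:
take the componentwise join and adjust it $n$ times. Both operations are
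thus given by lattice terms in the coordinates. Hence each congruence
$\Theta$ of $L$, applied componentwise, defines a congruence
$M_3[\Theta]$ of $M_3[L]$. The maps $\delta$ and $\varepsilon$ embed $L$
into $L^3$ and take balanced values, so they embed $L$ into $M_3[L]$.
Along either of them, $M_3[\Theta]$ restricts to $\Theta$. It remains to
see that every congruence of $M_3[L]$ has the form $M_3[\Theta]$.

For $o\leq i$ in $L$, put $e_1=\seq{i,o,o}$, $e_2=\seq{o,i,o}$, and
$e_3=\seq{o,o,i}$. Every balanced triple $u$ with entries in $[o,i]$
satisfies, in $M_3[L]$,
\begin{align}
 u&=(\delta(u_1)\wedge e_1)\vee(\delta(u_2)\wedge e_2)
      \vee(\delta(u_3)\wedge e_3),\label{E:one}\\
 \delta(u_1)&=((u\wedge e_1)\vee e_2)\wedge((u\wedge e_1)\vee e_3),
      \quad\text{and cyclically.}\label{E:two}
\end{align}
Indeed, the right side of \eqref{E:one} is
$\seq{u_1,o,o}\vee\seq{o,u_2,o}\vee\seq{o,o,u_3}$, and that of
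\eqref{E:two} is $\seq{u_1,i,u_1}\wedge\seq{u_1,u_1,i}$.

Let $\Phi$ be a congruence of $M_3[L]$. Given $u,v\in M_3[L]$, choose
$[o,i]$ containing their six entries. By \eqref{E:one} and
\eqref{E:two},
\[
  u\equiv v\pod{\Phi}\quad\text{iff}\quad
  \delta(u_j)\equiv\delta(v_j)\pod{\Phi}\ \text{ for } j=1,2,3.
\]
So $\Phi=M_3[\Theta]$, where $\Theta$ is the restriction of $\Phi$ along
$\delta$.

For $o=0$ and $i=1$, the elements $e_1,e_2,e_3$ have pairwise meets
$\delta(0)$ and pairwise joins $\delta(1)$, which gives the spanning
$M_3$.
\end{proof}

\begin{proposition}\label{P:ideals}
If $L$ is $n$-modular, then $\Id M_3[L]\cong M_3[\Id L]$.
\end{proposition}

\begin{proof}
The least balanced triple above $u$ is $u^{(n)}$. Therefore,
$X\mapsto{\downarrow}X$ and $Y\mapsto Y\cap M_3[L]$ are mutually inverse
isotone maps between the ideals $X$ of $M_3[L]$ and the ideals $Y$ of
$L^3$ closed under adjustment. The ideals of $L^3$ are the products
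$I\times J\times K$ of ideals of $L$. Such a product is closed under
adjustment iff each factor contains the intersection of the other two,
that is, iff $\seq{I,J,K}$ is balanced.
\end{proof}

\section{The varieties $\M_n$ and a missing join}\label{S:Var}

The examples of this section are variants of the familiar herringbone
lattice; compare \cite[Section~4]{W02}. The idea of trapping an
adjustment sequence under a descending chain of balanced triples comes
from \cite[Section~4]{GW}.

Let $C$ be one of the chains
\begin{align*}
  C_n&=\{0<1<\dots<n-1<\top\}\qquad(n\geq 2),\\
  C_\infty&=\{0<1<2<\dots\quad\dots<d_2<d_1<\top\}.
\end{align*}
Obtain $A$ from $C$ by deleting the odd integers, and $B$ by deleting
the even integers. Let $\alpha(t)$ and $\beta(t)$ be the least elements
$\geq t$ of $A$ and $B$, respectively. Then
$\{\alpha(t),\beta(t)\}=\{t,t^+\}$, where $t^+$ is the successor of $t$
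in $C$ if $t$ is an integer, and $t^+=t$ otherwise.

In the product of $C$ with the Boolean lattice $\{0,a,b,1\}$, let $H(C)$
consist of the unit $\seq{\top,1}$ and the three chains
\[
 a_t=\seq{t,a}\ \ (t\in A),\qquad c_t=\seq{t,0}\ \ (t\in C),\qquad
 b_t=\seq{t,b}\ \ (t\in B).
\]
Every element of the product has a least element of $H(C)$ above it. So
$H(C)$ is a bounded lattice with componentwise meets. Drawing the three
chains side by side, in the order listed, gives a planar diagram.

For $t\leq s$ in $C$, let
$w(s,t)=\seq{c_s,a_{\alpha(t)},b_{\beta(t)}}$. Its pairwise meets are
$c_t$ (twice) and $c_{\min(s,t^+)}$. Hence
\begin{equation}\label{E:step}
  w(s,t)'=w(s,\min(s,t^+)),
\end{equation}
and $w(s,t)$ is balanced iff $t=s$ or $t$ is not an integer.

\begin{theorem}\label{T:herring}
For $n\geq2$, the lattice $H(C_n)$ belongs to $\M_n$ but not to
$\M_{n-1}$. The poset $M_3[H(C_\infty)]$ is not a lattice.
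\end{theorem}

\begin{proof}
By \eqref{E:step}, $w(\top,0)^{(j)}=w(\top,j)$ for every integer
$j\in C$, and this triple is not balanced. So $H(C_n)\notin\M_{n-1}$.

To see that $H(C_n)\in\M_n$, by Lemma~\ref{L:easy}(ii) we need only
consider antichains. These have the form $\seq{c_s,a_p,b_q}$ with
$p,q<s$, up to the order of the entries. One adjustment gives $w(s,t)$
with $t=\max(p,q)\geq1$, and $n-1$ more give the balanced triple
$w(s,s)$.

In $H(C_\infty)$, the balanced triples $\seq{c_\top,a_0,c_0}$ and
$\seq{c_0,c_0,b_1}$ have componentwise join $w(\top,0)$. Their join in
$M_3[H(C_\infty)]$ would lie above every $w(\top,j)$, by
\eqref{E:least}, and below every $w(\top,d_j)$. This is impossible for
its second entry, because no element of $C_\infty$ lies above all
integers and below all the $d_j$.
\end{proof}

\section{Tensor products}\label{S:Tensor}

Let $A$ and $L$ be lattices with zero. A set $I\subseteq A\times L$ is a
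\emph{bi-ideal} if its fibers $I_a=\{x\mid\seq{a,x}\in I\}$ are ideals
of $L$ satisfying $I_0=L$ and $I_{a\vee b}=I_a\cap I_b$. The
\emph{tensor product} $A\otimes L$ is the set of finitely generated
bi-ideals, ordered by inclusion; $a\otimes x$ denotes the bi-ideal
generated by $\seq{a,x}$. Let $M_k$ be the lattice of length two with
atoms $p_1,\dots,p_k$.

The next lemma is the part of the criterion of \cite{GWc} that we need.
The two elements without a meet are chosen as they are there for $M_3$
and a free lattice.

\begin{lemma}\label{L:tensor}
Let $L$ be a bounded lattice and let $u\in L^k$, where $k\geq3$. If the
sequence $u^{(n)}$ is not eventually constant, then $M_k\otimes L$ is
not a lattice.
\end{lemma}

\begin{proof}
Define $I\subseteq M_k\times L$ by its fibers:
\[
 I_0=L,\qquad I_{p_i}=\bigcup_n{\downarrow}u^{(n)}_i,\qquad
 I_1=\bigcup_n{\downarrow}m(u^{(n)}).
\]
This is a bi-ideal, since
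$u^{(n)}_i\wedge u^{(n)}_j\leq m(u^{(n)})\leq
u^{(n+1)}_i\wedge u^{(n+1)}_j$ for $i\neq j$. For any $v\in L^k$, a
bi-ideal containing all $\seq{p_i,v_i}$ contains $\seq{1,m(v)}$, and
hence all $\seq{p_i,v'_i}$. Thus the $k$ pairs $\seq{p_i,u_i}$ generate
$I$, and $I\in M_k\otimes L$.

We may assume that $u_1^{(n)}$ is not eventually constant. Then
\[
  I\cap(p_1\otimes 1)=\bigcup_n\,(p_1\otimes u_1^{(n)})
\]
is the union of a chain in $M_k\otimes L$ with no largest member. A
finitely generated bi-ideal inside this union lies in one member of the
chain. So $I$ and $p_1\otimes1$ have no greatest lower bound in
$M_k\otimes L$.
\end{proof}

Taking $u=w(\top,0)$ from Section~\ref{S:Var}, we get the planar
example.

\begin{corollary}
$M_3\otimes H(C_\infty)$ is not a lattice.
\end{corollary}

The quadruple in the next proof is of a classical kind. It is an
infinite version of the zigzag quadruples of I.~M. Gelfand and V.~A.
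Ponomarev \cite{GP}, and is akin to the one in \cite{DHW}. We need no
information about the lattice it generates.

\begin{theorem}\label{T:M4}
Let $\LL(V)$ be the subspace lattice of an infinite dimensional vector
space $V$ over any field. Then $M_4\otimes\LL(V)$ is not a lattice.
\end{theorem}

\begin{proof}
Identify a subspace $W$ of $V$ with the space of finitely supported
sequences $\seq{\xi_0,\xi_1,\dots}$ of scalars. Define four subspaces of
$W$ by the following systems:
\begin{align*}
 X_1&\colon\ \xi_j=0\ \text{ for even }j, &
 X_3&\colon\ \xi_j=\xi_{j+1}\ \text{ for even }j,\\
 X_2&\colon\ \xi_j=0\ \text{ for odd }j, &
 X_4&\colon\ \xi_j=\xi_{j+1}\ \text{ for odd }j.
\end{align*}
Let $N_n$ consist of the sequences with $\xi_j=0$ for all $j\geq n$. In
each system, the equation with index $j$ can be satisfied by changing
$\xi_j$, which occurs in no other equation of that system. So $X_i+N_n$
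is defined by the equations of $X_i$ with $j\geq n$.

Any two of these four truncated systems together force $\xi_j=0$ for all
$j>n$; for $X_3$ and $X_4$, this uses the finiteness of the support. On
the other hand, the two systems whose parity is opposite to that of $n$
hold on $N_{n+1}$. Therefore,
\[
  m(\seq{X_1+N_n,\dots,X_4+N_n})=N_{n+1}.
\]
For $u=\seq{X_1,\dots,X_4}$, induction now gives $u^{(n)}_i=X_i+N_n$ and
$m(u^{(n)})=N_{n+1}$. The $N_n$ increase strictly, so
Lemma~\ref{L:tensor} applies.
\end{proof}

\section{Congruence lattices}\label{S:Con}

Let $L$ be a finite lattice with a $\{0,1\}$-sublattice $G$, the
\emph{grid}, that is a product of two chains. We view $G$ as a rectangle
in $\mathbb{Z}^2$ and write $g=\seq{g_1,g_2}$ for $g\in G$. For
$x\in L$, let $\ul x$ be the largest element of $G$ below $x$ and let
$\ol x$ be the smallest element of $G$ above $x$. Consider the
conditions:
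\begin{enumerate}
\item[(G1)] Each $x\in L-G$ is meet-irreducible.
\item[(G2)] $\ol x\leq\ul x+\seq{1,1}$ for each $x\in L$.
\end{enumerate}
In \cite[Theorem~7]{GW}, each $x\in L-G$ is assumed to be doubly
irreducible, with $[\ul x,\ol x]$ an edge or a unit square of $G$, and
the maps $x\mapsto\ul x$ and $x\mapsto\ol x$ are assumed to be
one-to-one on $L-G$. So the following statement contains that theorem.

\begin{theorem}\label{T:grid}
A finite lattice with a grid satisfying \textup{(G1)} and \textup{(G2)}
is $3$-modular.
\end{theorem}

\begin{proof}
Let $u=\seq{x,y,z}$ and $t=m(u)$, so that
$u'=\seq{x\vee t,y\vee t,z\vee t}$. If $u$ or $u'$ has two comparable
entries, then $u^{(3)}$ is balanced by Lemma~\ref{L:easy}(ii). Assume
that neither has. By (G1), the meet of two incomparable elements is in
$G$, so $t$ and $g=(x\vee t)\wedge(y\vee t)$ are in $G$. We show that
$g=t$; by symmetry, $u'$ is then balanced.

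Suppose that $g>t$, say, $g_1>t_1$. Since $\ul x\wedge\ul y\leq t$, we
may assume that $\ul x_1\leq t_1$. Then $g\nleq x$. As $g\leq x\vee t$,
it follows that $t\nleq x$, and so $\ul x_2<t_2$. Now (G2) yields
\[
  x\leq\ol x\leq\seq{t_1+1,t_2}\leq g\leq y\vee t.
\]
Thus $x\vee t\leq y\vee t$, contrary to our assumption on $u'$.
\end{proof}

For a finite distributive lattice $D$, the construction of \cite{GLS}
produces a finite planar lattice with congruence lattice isomorphic to
$D$. It starts from a product of two chains and inserts a doubly
irreducible element into some of the edges and unit squares. Conditions
(G1) and (G2) hold for such a lattice, and we obtain the representation
theorem of \cite{GW}.

\begin{corollary}\label{C:planar}
Each finite distributive lattice is isomorphic to the congruence lattice
of some finite planar $3$-modular lattice.
\end{corollary}

If planarity is not required, we can do without \cite{GLS} and lower $3$
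to $2$. Representing a distributive lattice by a closure system with a
few atoms for each join-irreducible element goes back to R.~P. Dilworth
and to G. Gr\"atzer and E.~T. Schmidt \cite{GS62}. What we add is that
the following system of this kind is $2$-modular.

\begin{theorem}\label{T:two}
Each finite distributive lattice $D$ is isomorphic to the congruence
lattice of some finite $2$-modular lattice.
\end{theorem}

\begin{proof}
Represent $D$ as the lattice of hereditary subsets of a finite poset
$P$. Write $M_3=\{0,a,b,c,1\}$ and put
\[
  L=\{\,f\colon P\to M_3\mid f^{-1}(1)\text{ is hereditary}\,\}.
\]
Every map $f\colon P\to M_3$ has a least element of $L$ above it, its
\emph{closure}: change the value to $1$ at all points below a point of
$f^{-1}(1)$. So $L$ is a lattice in which meets are pointwise and joins
are closures of pointwise joins.

\emph{$L$ is $2$-modular.} A triple $u\in L^3$ is adjusted in two steps:
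adjust $u(p)$ in $M_3$ for each $p\in P$, then take the closures of the
three resulting maps. By Lemma~\ref{L:easy}(i), the first step gives a
balanced triple at every point. Hence each $u'(p)$ is balanced or has an
entry $1$.

Let $v$ be the pointwise adjustment of $u'$; every $v(q)$ is balanced.
Suppose that $u^{(2)}(q)\neq v(q)$. Then $v_i(p)=1$ and $v_i(q)\neq1$,
for some $i$ and some $p>q$. Since $u'_i\in L$ and $u'_i\leq v_i$, we
have $u'_i(p)\neq1$. So $u'(p)\neq v(p)$; thus $u'(p)$ is not balanced,
and one of its other entries is $1$. The balanced triple $v(p)$ now has
two entries $1$, so it is $\seq{1,1,1}$, and hence
$u^{(2)}(q)=\seq{1,1,1}$. In all cases, $u^{(2)}(q)$ is balanced, and
therefore so is $u^{(2)}$.

\emph{The congruences of $L$.} For a hereditary $U\subseteq P$, let
$\Theta_U$ be the relation of agreeing outside $U$. It is a congruence,
since the value at $p$ of a meet or a join depends only on values at
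points $\geq p$. Let $a_p,b_p,c_p\in L$ take the value $a,b,c$,
respectively, at $p$ and $0$ elsewhere. Then $p\in U$ iff
$a_p\equiv0\pod{\Theta_U}$, so $U\mapsto\Theta_U$ is an order embedding.

Let $\Theta$ be any congruence of $L$. Let $1_p$ be $1$ on
${\downarrow}p$ and $0$ elsewhere. The set
$U=\{p\mid 1_p\equiv0\pod\Theta\}$ is hereditary, and
$h=\bigvee_{p\in U}1_p$ is congruent to $0$. If $f$ and $g$ agree
outside $U$, then $f\equiv f\vee h=g\vee h\equiv g$ modulo $\Theta$.
Conversely, let $f\equiv g\pod\Theta$ and $f(p)\neq g(p)$. Some atom of
$M_3$, say $a$, is below exactly one of $f(p)$ and $g(p)$. Meeting with
$a_p$ gives $a_p\equiv0$, whence
\[
  1_p=(a_p\vee b_p)\wedge(a_p\vee c_p)\equiv b_p\wedge c_p=0\pod\Theta,
\]
that is, $p\in U$. So $\Theta=\Theta_U$.
\end{proof}

\section{Discussion}\label{S:Disc}

The number $2$ in Theorem~\ref{T:two} cannot be lowered: a $1$-modular
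lattice is modular \cite{GW}, and the congruence lattice of a finite
modular lattice is Boolean. The number $3$ in Theorem~\ref{T:grid}
cannot be lowered either, by the seven-element example in
\cite[Section~8]{GW}. Our construction does not settle the planar
version of \cite[Problem~4]{GW}.

\begin{problem}
Can the lattice in Theorem~\ref{T:two} be chosen planar?
\end{problem}

Problem~5 of \cite{GW} asks for the least size $s(n)$ of a lattice in
$\M_n-\M_{n-1}$. Counting the elements of $H(C_n)$ gives
$s(n)\leq 2n+4$.

\begin{problem}
Does $s(n)$ grow linearly with $n$?
\end{problem}

\end{document}
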